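\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\perm}{\operatorname{perm}}

\begin{document}
\title{Maximum Entropy Prices on Permutations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of recovering a distribution over the rankings of $n$ candidates from the $n^2$ marginal prices of a betting market. Agrawal, Wang and Ye showed that the maximum entropy solution can be approximated in time polynomial in $n$, $1/\epsilon$ and $1/q_{\min}$, where $q_{\min}$ is the smallest positive price. Their proof runs the ellipsoid method with an inexact separation oracle built from approximate permanents. We give a short proof that uses the same permanent estimates and no convex programming. Their theorem asserts a lower bound on the marginals, an upper bound on the marginals, and a bound on the entropy. We show that only the first has to be enforced, and that it is enough to keep raising the weight of any underpriced candidate-position pair. The argument also shows that the lower bound and the entropy bound can be attained with no dependence on $q_{\min}$.
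\end{abstract}

\section{Introduction}

A prediction market on a race with $n$ candidates has $n!$ outcomes, far too many to price one at a time. The Proportional Betting mechanism of Agrawal, Wang and Ye \cite{AWY} prices only the events ``candidate $i$ finishes in position $j$''. These prices form a doubly stochastic matrix $Q$. To obtain a price for each complete ranking, they propose the distribution of maximum entropy among those with marginals $Q$.

The main algorithmic result of their paper \cite[Theorem 5.9]{AWY} is that this distribution can be approximated efficiently by one with $n^2$ parameters. That theorem is our subject. It applies to every doubly stochastic $Q$, so we will not need their results on how the market determines $Q$.

\subsection{Previous Work}

Earlier algorithms for this kind of problem follow two approaches: a) the ellipsoid method on the dual program, and b) iterative updates of the parameters.

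The proof in \cite{AWY} takes the first approach, in six lemmas. It relaxes the program, confines the dual optimum to a box, bounds the gradients of the constraints, and shows that approximate gradients still give valid cuts. A binary search on the objective follows. Singh and Vishnoi \cite{SV} treat general set families with an approximate counting oracle, again through a bound on the dual optimum, and note that gradient descent can replace the ellipsoid method. Straszak and Vishnoi \cite{StV} bound near-optimal dual solutions even at the boundary of the marginal polytope, and deduce that the distribution is stable under changes of the marginals.

The second approach includes iterative scaling \cite{DR} and coordinate ascent on the dual \cite{DPS}. Two such algorithms are closest to ours. For spanning trees, Asadpour et al.\ \cite{AGMOS} repeatedly lower the weight of an edge whose marginal is too large. Our rule is the mirror image of theirs, though their analysis uses the structure of trees. For bipartite matchings, Chen et al.\ \cite[Appendix C]{CFHLZ} recently gave a coordinate-update algorithm based on the dual potential and on approximate sampling, which fits the marginals up to a small additive $\ell_1$ error.

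\subsection{Our Contribution}

We prove the theorem of \cite{AWY} at full strength, including the parametric form of the output. Let $P$ denote the marginals of a distribution in this parametric family. The proof has three steps.
\begin{itemize}
\item We show that the single condition $P\ge(1-\delta)Q$ already bounds $P$ from above and forces the entropy to be at least $1-\delta$ times the maximum (Lemma \ref{onesided}).
\item We reach this condition by multiplying the weights of underpriced pairs by a fixed factor. Weights never decrease and the permanent stays bounded, so the process stops after $O(n^3\log n/\delta^2)$ updates, whatever $Q$ is (Lemma \ref{stops}).
\item We take $\delta=\epsilon q_{\min}/3$ and rescale one row (Theorem \ref{main}).
\end{itemize}

The simplification comes from the first step. The entropy guarantee holds at every point where the algorithm can stop, so we never compare our parameters with optimal ones. We need no dual optimum or bound on its size, no stability theorem, no separation oracle, and no line search or second-order estimate. Estimation errors are absorbed by the threshold in the update rule.

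The individual devices are known. Single-weight updates appear in the work cited above. Lemma \ref{stops} is a multiplicative weights argument \cite{AHK}, and can be read as the bounded loss property of Hanson's market maker \cite{Hanson}. The entropy bound in Lemma \ref{onesided} is a concavity argument, and a similar one is used in \cite{SV}. Applying Birkhoff's theorem to a residual matrix, and rescaling at the end, are both ideas from \cite{AWY}.

\section{Background}

Let $n\ge2$, let $M_\sigma$ be the matrix of the permutation $\sigma\in\mathcal S_n$, and write $A\bullet B=\sum_{i,j}A_{ij}B_{ij}$. Matrix inequalities are entrywise, logarithms are natural, and $0\log0=0$. A probability distribution $u$ on $\mathcal S_n$ has \emph{mean} $\sum_\sigma u_\sigma M_\sigma$ and \emph{entropy} $H(u)=-\sum_\sigma u_\sigma\log u_\sigma\ge0$. We use two outside results, both of which are also used in \cite{AWY}.

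\begin{fact}[Birkhoff \cite{Birkhoff}]\label{birkhoff}
Every doubly stochastic matrix is the mean of a probability distribution on $\mathcal S_n$.
\end{fact}

\begin{fact}[Jerrum, Sinclair and Vigoda \cite{JSV}]\label{jsv}
There is a randomized algorithm that, given a nonnegative rational square matrix $A$ and $\xi,\beta\in(0,1)$, returns a number between $(1-\xi)\perm A$ and $(1+\xi)\perm A$ with probability at least $1-\beta$. It runs in time polynomial in $1/\xi$, $\log(1/\beta)$ and the bit length of $A$.
\end{fact}

Some form of Fact \ref{jsv} is to be expected, since approximate entropy maximization in turn yields approximate counting \cite{SV}. It is the only source of randomness, both here and in \cite{AWY}. Accordingly, the algorithms below succeed with probability at least $1-\beta$ for any prescribed $\beta$. All inputs are rational, and our running times suppress polynomial factors in $\log(1/\beta)$ and the input length.

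\section{Pricing the Permutations}

Fix a doubly stochastic matrix $Q$. Let $E=\{(i,j):Q_{ij}>0\}$ and $q_{\min}=\min_{(i,j)\in E}Q_{ij}$. Call a permutation \emph{admissible} if all its pairs $(i,\sigma(i))$ lie in $E$. A distribution whose mean vanishes outside $E$ is supported on admissible permutations. In particular, by Fact \ref{birkhoff} applied to $Q$, every pair in $E$ belongs to an admissible permutation.

For a doubly stochastic $B$, let $H^*(B)\ge0$ be the largest entropy of a distribution with mean $B$. It exists by Fact \ref{birkhoff} and compactness. In the notation of \cite{AWY}, the optimal value of the maximum entropy program is $OPT_E=-H^*(Q)$.

A \emph{weight matrix} is a matrix $W$ that is positive on $E$ and zero elsewhere. We put $Y_{ij}=\log W_{ij}$, with the convention $0\cdot(-\infty)=0$, and define
\[
Z=\perm W,\qquad
\mu_\sigma=\frac1Z\prod_{i}W_{i\sigma(i)}=\frac{e^{Y\bullet M_\sigma}}{Z},\qquad
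P=\sum_\sigma\mu_\sigma M_\sigma .
\]
Thus $\mu$ is a probability distribution, and its mean $P$ is doubly stochastic and vanishes outside $E$.

\subsection{A One-Sided Criterion}

We begin with the standard Gibbs inequality.

\begin{lemma}\label{gibbs}
Fix a weight matrix $W$. For doubly stochastic $B$ vanishing outside $E$, let $L(B)=\log Z-Y\bullet B$. Then
\[
L(B)\ge H^*(B)\ge0\qquad\text{and}\qquad L(P)=H(\mu).
\]
\end{lemma}

\begin{proof}
Let $u$ be any distribution with mean $B$. Summing over the support of $u$, we have $L(B)=-\sum_\sigma u_\sigma\log\mu_\sigma$. Taking $u=\mu$ gives $L(P)=H(\mu)$. In general, $\log x\le x-1$ gives
\[
H(u)-L(B)=\sum_\sigma u_\sigma\log\frac{\mu_\sigma}{u_\sigma}\le\sum_\sigma(\mu_\sigma-u_\sigma)\le0 .\qedhere
\]
\end{proof}

The next lemma reduces the three requirements to one.

\begin{lemma}\label{onesided}
Let $0<\delta<1$. If $P\ge(1-\delta)Q$, then $P_{ij}\le Q_{ij}+\delta$ for all $i,j$, and $H(\mu)\ge(1-\delta)H^*(Q)$.
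\end{lemma}

\begin{proof}
Define $R$ by $P=(1-\delta)Q+\delta R$. Then $R$ is nonnegative, vanishes outside $E$, and has all row and column sums equal to $1$. The first claim follows from $R_{ij}\le1$. Since $L$ is affine, Lemma \ref{gibbs} gives
\[
H(\mu)=L(P)=(1-\delta)L(Q)+\delta L(R)\ge(1-\delta)H^*(Q).\qedhere
\]
\end{proof}

\subsection{The Approximation Algorithm}

Given $\delta\in(0,1)$, set $\eta=\delta/3$ and $\gamma=1-\eta$. An \emph{estimate} of a positive number $x$ is a number $\widehat x$ with $\gamma\widehat x\le x\le\widehat x$. We have $P_{ij}=W_{ij}\perm(W^{ij})/\perm W$, where $W^{ij}$ omits row $i$ and column $j$. So Fact \ref{jsv} supplies estimates of $Z$ and of each $P_{ij}$ with $(i,j)\in E$. We assume for now that all estimates are valid, and account for the failure probability in the appendix.

\paragraph{Algorithm}
\begin{enumerate}
\item Set $W_{ij}=1$ for $(i,j)\in E$, and $W_{ij}=0$ otherwise.
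\item Compute estimates $\widehat P_{ij}$ for all $(i,j)\in E$. If some pair has $\widehat P_{ij}<\gamma^2Q_{ij}$, choose one such pair, replace $W_{ij}$ by $W_{ij}/\gamma$, and repeat this step. Otherwise output $W$.
\end{enumerate}

\paragraph{Running time}
An update raises $\log Z$ by less than it raises $Y\bullet Q$. By Lemma \ref{gibbs}, however, $Y\bullet Q$ can never overtake $\log Z$.

\begin{lemma}\label{stops}
Each weight is updated at most $\eta^{-2}\log n!$ times.
\end{lemma}

\begin{proof}
Consider an update of $W_{ij}$, so that $P_{ij}\le\widehat P_{ij}<\gamma^2Q_{ij}$ just before it. The update raises $Y\bullet Q$ by $Q_{ij}\log(1/\gamma)\ge\eta Q_{ij}$. The terms of the permanent that contain $W_{ij}$ sum to $P_{ij}Z$, so the update multiplies $Z$ by $1+\eta P_{ij}/\gamma$. It therefore raises $\log Z$ by at most $\eta P_{ij}/\gamma\le\gamma\eta Q_{ij}$, which is at most $\gamma$ times the increase in $Y\bullet Q$.

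Initially $Z\le n!$ and $Y\bullet Q=0$. Hence, at all times,
\[
\log Z\le\log n!+\gamma\,Y\bullet Q\le\log n!+\gamma\log Z,
\]
where the second inequality is $L(Q)\ge0$. This gives $\log Z\le\eta^{-1}\log n!$.

Now suppose $W_{ij}$ has been updated $k$ times. The pair $(i,j)$ belongs to an admissible permutation, and all weights on $E$ are at least $1$. So $Z\ge W_{ij}=\gamma^{-k}\ge e^{\eta k}$, and $k\le\eta^{-2}\log n!$.
\end{proof}

\paragraph{Correctness}
The stopping rule gives exactly the hypothesis of Lemma \ref{onesided}.

\begin{theorem}\label{free}
For every doubly stochastic $Q$ and $\delta\in(0,1)$, the algorithm finds, in time $\mathrm{poly}(n,1/\delta)$, a weight matrix for which
\[
(1-\delta)Q_{ij}\le P_{ij}\le Q_{ij}+\delta\quad\text{for all }i,j,
\qquad\text{and}\qquad H(\mu)\ge(1-\delta)H^*(Q).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{stops} there are at most $9n^2\delta^{-2}\log n!$ updates. The weights are powers of $1/\gamma$ with polynomially bounded exponents, so they have polynomial bit length and each round takes polynomial time. At the end, every $(i,j)\in E$ has $P_{ij}\ge\gamma\widehat P_{ij}\ge\gamma^3Q_{ij}\ge(1-\delta)Q_{ij}$. Now apply Lemma \ref{onesided}.
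\end{proof}

The theorem of Agrawal, Wang and Ye follows by rescaling. As in \cite{AWY}, its first condition lets the total mass of $p$ lie anywhere in $[1-\epsilon,1]$. Mass exactly $1$ would force the marginals to equal $Q$.

\begin{theorem}[{\cite[Theorem 5.9]{AWY}}]\label{main}
For every doubly stochastic $Q$ and $\epsilon\in(0,1)$, one can compute in time $\mathrm{poly}(n,1/\epsilon,1/q_{\min})$ a rational weight matrix $W'=(e^{Y'_{ij}})$ such that the numbers $p_\sigma=e^{Y'\bullet M_\sigma}$ satisfy
\begin{itemize}
\item $(1-\epsilon)Q\le\sum_\sigma p_\sigma M_\sigma\le Q$, and
\item $\sum_\sigma p_\sigma\log p_\sigma\le(1-\epsilon)\,OPT_E$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a=1-\epsilon/3$, so that $a^3\ge1-\epsilon$. Apply Theorem \ref{free} with $\delta=\epsilon q_{\min}/3$. Since $\delta\le\epsilon Q_{ij}/3\le\epsilon/3$ on $E$, and $P$ vanishes outside $E$, we get
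\[
aQ\le P\le(1+\epsilon/3)Q,\qquad H(\mu)\ge aH^*(Q).
\]
Compute an estimate $\widehat Z$ of $Z$, and obtain $W'$ by multiplying the first row of $W$ by $a/\widehat Z$. Then $p=c\mu$ with $c=aZ/\widehat Z$, and $a^2\le c\le a$ because $\gamma\ge a$. The marginals of $p$ are $cP$, and
\[
(1-\epsilon)Q\le a^3Q\le cP\le(1-\epsilon/3)(1+\epsilon/3)Q\le Q .
\]
Finally, since $c\log c\le0$,
\[
\sum_\sigma p_\sigma\log p_\sigma=c\log c-cH(\mu)\le-a^3H^*(Q)\le(1-\epsilon)\,OPT_E .\qedhere
\]
\end{proof}

\section{Conclusion}

Given approximate permanents, near-maximum entropy prices on permutations can be found by raising the weights of underpriced pairs until none is left. One inequality, Lemma \ref{gibbs}, bounds both the number of updates and the entropy of the result.

The parameter $q_{\min}$ enters only in the last proof, where an additive upper bound on the marginals is turned into a relative one. It would be interesting to know whether an equally short argument gives the relative upper bound in time polynomial in $\log(1/q_{\min})$.

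\appendix
\begin{center}
{\bf APPENDIX}
\end{center}

\paragraph{Computing the estimates}
Use Fact \ref{jsv} with $\xi=\eta/4$, and let $\rho=(1+\xi)/(1-\xi)$. Let $x$ be either $Z=\perm W$ or $P_{ij}=W_{ij}\perm(W^{ij})/\perm W$. Substituting the approximate permanents gives a value in $[x/\rho,\rho x]$. Multiplying it by $\rho$ gives $\widehat x\in[x,\rho^2x]$. This is an estimate, because $\rho^{-2}\ge(1-2\xi)^2\ge1-\eta$.

\paragraph{Failure probability}
Let $T=\lceil n^4/\eta^2\rceil$, and abort any run that would make more than $T$ updates. Every run then takes polynomial time and calls Fact \ref{jsv} at most $N=2n^2(T+1)+1$ times, counting the final estimate of $Z$. Give each call fresh randomness and failure probability $\beta/N$. By the union bound, all calls succeed with probability at least $1-\beta$. In that case the run is not aborted, by Lemma \ref{stops}, and the proofs above apply.

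\end{document}
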